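\documentclass[10pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\one}{\mathbf 1}
\newcommand{\cJ}{\mathcal J}\newcommand{\cN}{\mathcal N}\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Extended States in Two-Dimensional Random Band Matrices\\ with Independent Impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a complex Hermitian Gaussian band matrix on $\Z^2$ with fixed block size $W\ge2$ and arbitrary variance. At every site, add an independent copy of a random matrix $B$ of finite support. For every $p<2$ and $\varepsilon>0$ we construct a law of $B$ with $\E|\supp B|^p\le\varepsilon$, and we prove the following. (i) Almost surely the spectrum is the whole real line and is purely absolutely continuous. The same holds for a general class of band matrices with independent entries, at every disorder strength. (ii) The exponent is sharp: if $\E|\supp B|^2<1$, then strong diagonal disorder gives pure point spectrum. (iii) The phenomenon also occurs for bounded operators. A periodic complex hopping with a stationary mixing potential, plus an independent uniform Anderson potential, can have an interval of purely absolutely continuous spectrum. The localization conjecture for the complex Gaussian matrix without impurities remains open.
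\end{abstract}

\tableofcontents

\section{Introduction}

The scaling theory of localization \cite{AALR} predicts that a disordered quantum system in the plane has no extended states. Random band matrices are a standard setting in which to test such predictions. In dimension one, Yau and Yin \cite{YY} proved delocalization and bulk universality for $N\times N$ complex Gaussian band matrices of width $W\ge N^{1/2+c}$, and Drogin \cite{Dr} proved localization for $W^2\ll N$. In dimension two the localization length is larger than any power of the band width \cite{DYYY}, and exponential lower bounds were obtained in \cite{LY}.

For a fixed band width and infinite volume, the expected picture in the plane is the following (see \cite{EM}).
\begin{enumerate}[(i)]
\item For real symmetric matrices, all states are localized.
\item For complex Hermitian matrices, all states are localized, except at isolated energies where the Hall conductance jumps.
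\end{enumerate}
In neither case should there be absolutely continuous spectrum.

Two recent preprints of OpenAI treat the Anderson model with uniform potential. They obtain absolutely continuous spectrum in dimensions $d\ge3$ \cite{OA3} and pure point spectrum at every disorder in $d=2$ \cite{OA2}. The planar argument compares a scattering matrix with an electrical network and then uses the small capacity of sets in the plane. That comparison needs the scattering matrix to be symmetric. It does not apply to the complex Hermitian class, which is the class studied in \cite{YY}.

One may hope that the absence of absolutely continuous spectrum in the plane has a general cause, unrelated to symmetry. There are two precedents. The Mermin--Wagner theorem forbids the breaking of a continuous symmetry in $d=2$, and extended states correspond to such a breaking in the sigma model description. In $d=1$, Kotani's theorem \cite{Ko} excludes absolutely continuous spectrum for every nondeterministic stationary potential, however strong its correlations. So we ask: \emph{can a stationary nearest-neighbour operator on $\Z^2$, with an independent random variable at every site, have absolutely continuous spectrum?}

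We show that it can. We start from a band matrix with independent entries, which may be very strongly localized, and add independent, identically distributed impurities. They have finite mean size and touch an arbitrarily small fraction of the sites. The spectrum then becomes purely absolutely continuous at all energies. We also determine how heavy the tail of the impurity size must be for this to happen: the threshold is the second moment. We know of no earlier stationary planar model in which absolutely continuous spectrum is proved to survive independent noise on every site and orbital.

We do not decide conjecture (ii) for disorder with a finite range of dependence, and our results do not contradict it. They show that stationarity, mixing, planarity and an independent component of the disorder are together insufficient to prove it, even in its weakest spectral form.

The impurities are long thin \emph{cables}. Each consists of two parallel ribbons of insulator with opposite Chern numbers. Cables of successive sizes are alternately horizontal and vertical, and all cables of a given direction are oriented in the same way. As a result, the ribbons of \emph{both} signs link up into infinite corridors of growing width. The two corridors, joined by a finite segment, cut the plane in two. We show that a nonzero quantized current crosses this cut, and that this forces absolutely continuous spectrum. Away from the corridors we use nothing about the matrix except a growth bound. This is why the disorder strength plays no role.

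Several ingredients come from earlier work. Chiral edge states go back to Halperin \cite{Ha}. Their absolute continuity was proved in \cite{DP,FGW} by positive commutators, in \cite{BW} through the index criterion of \cite{ABJ}, and in \cite{BY} in a mobility gap. The quantization of the edge current through the unitary $e^{2\pi\ii f(H)}$ is due to \cite{KRS} (see also \cite{EG}), and curved interfaces are treated in \cite{DZ}. Section \ref{sec:current} adapts these ideas to unbounded matrices. In all these works the edge is prescribed, so the system is not stationary and the edge states carry no weight per unit area. Here the interface is generated by stationary disorder and affects the whole spectral measure. On the geometric side, stationary planar colourings in which both colours percolate appear in \cite{HM}, and the exponent $2$ for percolation of long thin objects appears in \cite{TU}. The exclusion of singular spectrum follows Jak\v si\'c and Last \cite{JL}, in the form also used in \cite{OA3}. The localization theorem uses fractional moments \cite{AM}.

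\section{The model and main results}

\subsection{Band matrix model}

Fix $W\ge2$. We work on $\ell^2(\Z^2;\C^W)$. The letters $x,y,z$ denote sites of $\Z^2$, and $i,j$ denote scalar indices in $\Z^2\times\{1,\dots,W\}$. A \emph{band matrix} is a Hermitian matrix $H$ whose $W\times W$ blocks satisfy $H_{xy}=0$ unless $x=y$ or $x,y$ are nearest neighbours. We call $H$ self-adjoint if it is essentially self-adjoint on finitely supported vectors, and we then identify it with its closure.

\begin{definition}[Admissible disorder]\label{def:adm}
A random band matrix $V$ is admissible if its scalar entries in the band are independent up to Hermitian symmetry, the diagonal ones have densities, the off-diagonal ones have no atoms, and $\sup_{i,j}\E|V_{ij}|^q<\infty$ for every $q$.
\end{definition}

The main example is the planar version of the model in \cite{YY}. Its entries in the band are centered Gaussian with variance $\lambda^2/(5W)$, and are complex off the diagonal. Any $\lambda>0$ is allowed, and the variance of the diagonal entries may be increased at will.

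An \emph{impurity} is a random band matrix $B$ whose support
\[
\supp B=\{x: B_{xy}\ne0\text{ for some }y\}
\]
satisfies $\E|\supp B|<\infty$. Let $(B^{(z)})_{z\in\Z^2}$ be independent copies of $B$, independent of $V$. Our model is
\begin{equation}\label{eq:model}
H=V+A,\qquad A_{xy}=\sum_{z\in\Z^2}B^{(z)}_{x-z,\,y-z}.
\end{equation}
The expected number of impurities touching a given site is $\E|\supp B|$, so each sum is almost surely finite. The matrix $A$ is a translation covariant function of an i.i.d.\ field. In particular it is stationary and mixing.

\subsection{Main results}

\begin{theorem}[Delocalization]\label{thm:deloc}
Let $W\ge2$, $1\le p<2$ and $\varepsilon>0$. There is an impurity $B$ with
\begin{equation}\label{eq:moments}
\E|\supp B|^p\le\varepsilon,\qquad \E(\Tr|B|)^p\le\varepsilon,
\end{equation}
such that the following holds for every admissible $V$. Almost surely, $H=V+A$ is self-adjoint, its spectrum is $\R$, and the spectrum is purely absolutely continuous.
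\end{theorem}

The law of $B$ does not depend on $V$. The existence of absolutely continuous spectrum at all energies needs no assumption on $V$ other than slow growth (Lemma \ref{lem:main}). For instance, it holds when $V$ has Bernoulli entries.

\begin{theorem}[Sharpness of the exponent]\label{thm:loc}
For every $W$ and $b<1$ there is $\lambda_0$ with the following property. Let $B$ be any impurity with $\E|\supp B|^2\le b$. Let $V$ be a band matrix with independent entries, up to symmetry, such that the $V_{ii}$ have densities bounded by $1/\lambda_0$ and $\E\|V_{xy}\|^{1/2}\le1$ for $x\ne y$. If $H=V+A$ is almost surely self-adjoint, then almost surely it has pure point spectrum.
\end{theorem}

A Gaussian band matrix with large diagonal variance and small hopping variance satisfies the hypotheses of both theorems. For this matrix, smallness of the second moment of $|\supp B|$ guarantees localization at all energies. Smallness of any lower moment is compatible with delocalization at all energies.

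The next theorem shows that unbounded coefficients are not the cause. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Let $h_0$ be the translation invariant nearest-neighbour operator on $\ell^2(\Z^2;\C^2)$ with symbol
\[
h_0(k)=\sigma_1\sin k_1+\sigma_2\sin k_2-\sigma_3(\cos k_1+\cos k_2).
\]
Here $e^{\ii k_l}$ is the symbol of the shift $\psi\mapsto\psi(\cdot+e_l)$.

\begin{theorem}[Bounded diagonal disorder]\label{thm:bdd}
For every $\varepsilon>0$ there is a field $s:\Z^2\to\{-1,0,1\}$, which is a translation covariant function of an i.i.d.\ field and satisfies $\PP(s(0)\ne0)\le\varepsilon$, such that
\[
H=h_0+s(x)\sigma_3+V
\]
has the following properties.
\begin{enumerate}[(i)]
\item Almost surely, simultaneously for all band matrices $V$ with $\|V\|\le1/8$, the absolutely continuous spectrum of $H$ contains $[-1/4,1/4]$.
\item Let $V$ be diagonal and independent of $s$, with independent entries uniform on $[-\lambda,\lambda]$, where $0<\lambda\le1/8$. Then almost surely the spectrum in $(-1/4,1/4)$ is purely absolutely continuous.
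\end{enumerate}
\end{theorem}

We record two consequences of Theorem \ref{thm:deloc}. They are proved in Section \ref{sec:cor}.

\begin{corollary}[Transport and eigenvectors]\label{cor}
Let $H$ be as in Theorem \ref{thm:deloc}.
\begin{enumerate}[(i)]
\item Almost surely, for every $i$ there is $c>0$ such that, for all large $T$,
\[
\frac1T\int_0^T\sum_x|x|^2\,\|(e^{-\ii tH}\delta_i)(x)\|^2\,dt\ge cT .
\]
\item Suppose that $V$ is stationary. Let $\psi_1,\dots,\psi_N$ be an orthonormal eigenbasis of the restriction of $H$ to a square with $N$ scalar indices. Then $\E\,N^{-1}\sum_k\|\psi_k\|_4^4\to0$ as $N\to\infty$.
\end{enumerate}
\end{corollary}

\subsection{Cables and the main lemmas}\label{sec:cables}

Let $h=h_0+\sigma_3$ on the first two orbitals, and let $h$ be the identity on the remaining $W-2$. On the first two orbitals this is the Chern insulator of Qi, Wu and Zhang \cite{QWZ}, and
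\[
h(k)^2=1+2(1-\cos k_1)(1-\cos k_2).
\]
Hence
\begin{equation}\label{eq:h}
\|v\|\le\|hv\|\le3\|v\|,\qquad\text{and also}\quad\|h_{xy}\|\le1 .
\end{equation}
For a real function $\rho$ on $\Z^2$, define the band matrix $h[\rho]=\frac12(\rho h+h\rho)$.

Put $\theta=(2-p)/20$ and take $L_0$ large. The scales are
\begin{equation}\label{eq:scales}
L_{n+1}=L_n^{1+\theta},\qquad w_n=\lceil L_n^{\theta}\rceil,\qquad D_n=L_n^{1+\theta/2},\qquad \ell_n=L_n^{1+3\theta}.
\end{equation}
Cables of level $n$ will have width of order $w_n$, length of order $\ell_n$ and typical spacing of order $L_n$. The number $D_n$ will bound the distance from the origin to the nearest one. We have $D_{n+1}\ll\ell_n$, so a cable is long enough to reach the next level.

Define the transverse coordinate of level $n$ by
\[
t_n(x)=x_2\quad(n\text{ even}),\qquad t_n(x)=x_1\quad(n\text{ odd}).
\]
The longitudinal coordinate of level $n$ is then $t_{n+1}$. Let
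\[
\tau_n(t)=-\sgn(t)\,\big(w_n-\big||t|-w_n\big|\big)_+ .
\]
This function is $1$-Lipschitz, vanishes for $|t|\ge2w_n$, and satisfies $\tau_n(\mp w_n)=\pm w_n$.

\begin{definition}[Cables]\label{def:cables}
Set $\varphi_0=0$ and, for $n\ge1$,
\[
\varphi_n(x)=\tau_n(t_n(x))\,\one(|t_{n+1}(x)|\le\ell_n).
\]
Let $(n_z)_{z\in\Z^2}$ be i.i.d.\ labels in $\{0,1,2,\dots\}$ with $\PP(n_z=n)=\pi_n:=(\ell_nL_n)^{-1}$ for $n\ge1$. We call $z$ a seed of level $n$ if $n_z=n$. Define
\[
B^{(z)}=h[\varphi_{n_z}],\qquad \rho_n(x)=\sum_{z:\,n_z=n}\varphi_n(x-z),\qquad\rho=\sum_{n\ge1}\rho_n .
\]
Thus $A=h[\rho]$ in \eqref{eq:model}.
\end{definition}

We say that a self-adjoint $H$ is \emph{extended on} an interval $I$ if $\one_K(H)P_{\rm ac}(H)\ne0$ for every Borel set $K\subset I$ of positive Lebesgue measure. In that case $\overline I$ lies in the absolutely continuous spectrum. We say that $V$ has \emph{slow growth} if $\sup_{x,y}(1+|x|)^{-\delta}\|V_{xy}\|<\infty$ for every $\delta>0$. Write $I_0=(-1/4,1/4)$.

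\begin{lemma}[Existence of extended states]\label{lem:main}
Let $L_0$ be large. For almost every choice of the labels, the following hold.
\begin{enumerate}[(i)]
\item For every band matrix $V$ of slow growth, $h[\rho]+V$ is self-adjoint and extended on $\R$.
\item If $W=2$, then for every band matrix $V$ with $\|V\|\le1/8$, the operator $h_0+\sgn(\rho)\sigma_3+V$ is extended on $I_0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Absence of singular spectrum]\label{lem:pure}
Let $H$ be a random band matrix in which each diagonal entry has an absolutely continuous conditional law given all the other entries. Suppose that, almost surely, $H$ is self-adjoint, $H$ is extended on an open interval $I$, and the graph with edges $\{i,j\}$, $H_{ij}\ne0$, is connected. Then almost surely the spectrum in $I$ is purely absolutely continuous.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:deloc} and \ref{thm:bdd}]
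A cable of level $n$ has support of size at most $C\ell_nw_n$ and norm at most $3w_n$. Both expectations in \eqref{eq:moments} are therefore at most
\[
C_W\sum_{n\ge1}\pi_n(\ell_nw_n^2)^p\le C_W\sum_{n\ge1}L_n^{p-2+7\theta}=C_W\sum_{n\ge1}L_n^{-13\theta}.
\]
This is at most $\varepsilon$ when $L_0$ is large.

An admissible $V$ almost surely has slow growth, by the Borel--Cantelli lemma. Since $V$ is independent of $A$ and its off-diagonal entries have no atoms, all off-diagonal entries of $H$ in the band are almost surely nonzero. Theorem \ref{thm:deloc} now follows from Lemmas \ref{lem:main}(i) and \ref{lem:pure}.

For Theorem \ref{thm:bdd}, take $p=1$ and $s=\sgn\rho$. Then $\PP(s(0)\ne0)\le\E|\supp B|\le\varepsilon$. Part (i) follows from Lemma \ref{lem:main}(ii). All four entries of each hopping block of $h_0$ are nonzero, so Lemma \ref{lem:pure} gives part (ii).
\end{proof}

\subsection{Strategy of the proof of Lemma \ref{lem:main}}

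\noindent\textbf{Step 1} (Two corridors, Section \ref{sec:geom}). Each cable has its positive ribbon on its lower or left side. A path moving right or up along a positive ribbon therefore meets the next larger cable on its positive side, and can turn into it. This gives an infinite corridor in which $H$ is close to a positive multiple of $h$. Moving left and down gives a corridor in which $H$ is close to a negative multiple of $h$.

\medskip\noindent\textbf{Step 2} (Quantized current, Section \ref{sec:current}). States with energy in the gap of $h$ are exponentially small inside a corridor. The current through a cut that follows the corridors is then a well-defined measure in the energy variable. This measure is $\nu/2\pi$ times Lebesgue measure, for an integer $\nu$. If $\nu\ne0$, the operator is extended.

\medskip\noindent\textbf{Step 3} (The value of $\nu$, Section \ref{sec:cut}). Being extended is invariant under perturbations of finite rank. We use such a perturbation to join the two corridors by a clean bridge containing a straight interface between $h$ and $-h$. When the bridge is large, $\nu$ equals its value for the straight interface, which is $-2$.

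\subsection{Notations and standard facts}\label{sec:facts}

We write $|x|$ for the maximum norm and $Q(x,r)=\{y:|y-x|\le r\}$. The coordinate projections are $\one_x$ and $\one_Q$. We set
\[
\|X\|_Q=\|\one_QX\one_Q\|,\qquad d_H(x)=\sum_y\|H_{xy}\| .
\]
The spectral measure of the basis vector $\delta_i$ is $\mu_i$, and $G(\zeta)=(H-\zeta)^{-1}$. We use the following published facts.
\begin{enumerate}[(F1)]
\item (Kato--Rosenblum \cite{RS}.) Two self-adjoint operators that differ by an operator of finite rank have unitarily equivalent absolutely continuous parts.
\item (\cite{ASS}.) If $P,P'$ are orthogonal projections and $P-P'$ is trace class, then $\Tr(P-P')\in\Z$.
\item (\cite{RS}.) If $H_mv\to Hv$ for all $v$ in a common core, then $g(H_m)\to g(H)$ strongly for bounded continuous $g$.
\item (Boundary values, see \cite{AW}.) The limit $G_{ij}(E+\ii0)$ exists and is finite for almost every $E$. It is nonzero for almost every $E$ unless $G_{ij}$ vanishes identically in the upper half-plane. The absolutely continuous part of $\mu_i$ has density $\pi^{-1}\im G_{ii}(E+\ii0)$. The singular part is carried by the set where $\im G_{ii}(E+\ii0)=\infty$.
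\item (\cite{SW}.) Let $\mu_i^v$ be the spectral measure of $\delta_i$ for $H+v\delta_i\delta_i^*$. Then $\int\mu_i^v(K)\,dv=|K|$ for Borel $K$. If $\int(E'-E)^{-2}d\mu_i^0(E')<\infty$ for almost every $E$, then $\mu_i^v$ is pure point for almost every $v$.
\end{enumerate}

We also note that
\begin{equation}\label{eq:sa}
d_H(x)\le C(1+|x|)\ \text{ for all }x\quad\Longrightarrow\quad H\text{ is self-adjoint}.
\end{equation}
Indeed, let $u\in\ell^2$ solve $Hu=\pm\ii u$. Let $\chi_R$ be a $1/R$-Lipschitz cutoff, equal to one on $Q(0,R)$ and zero outside $Q(0,2R)$. Then
\[
\|\chi_Ru\|\le\|(H\mp\ii)\chi_Ru\|=\|[H,\chi_R]u\|\le C\|\one_{|x|\ge R}\,u\|\to0,
\]
so $u=0$.

\section{Geometry of the cables}\label{sec:geom}

Define the rectangles
\[
R_n=\{x:|t_n(x)|\le2D_n,\ |t_{n+1}(x)|\le2D_{n+1}\}.
\]
They increase with $n$ and exhaust $\Z^2$.

\begin{lemma}[Cables near the origin]\label{lem:geom}
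Almost surely, the following hold for all sufficiently large $n$.
\begin{enumerate}[(a)]
\item There is a finite set $Y_n\subset\Z$ such that
\[
\rho_n(x)=\sum_{y\in Y_n}\tau_n(t_n(x)-y),\qquad x\in R_n .
\]
Distinct points of $Y_n$ are more than $5w_n$ apart. The set $Y_n$ avoids $[-3D_{n-1},3D_{n-1}]$, and it meets both $(0,D_n]$ and $[-D_n,0)$.
\item On $R_n$ we have $\big|\sum_{m<n}\rho_m\big|\le w_{n-1}\log L_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A seed of level $n$ can affect $R_n$ only if it lies in
\[
Z_n=\{z:|t_n(z)|\le3D_n,\ |t_{n+1}(z)|\le\ell_n+2D_{n+1}\}.
\]
Let $Y_n$ be the set of values $t_n(z)$ of the level $n$ seeds in $Z_n$. Statement (a) holds unless one of the following four events occurs for these seeds. We bound the first three by a union bound.
\begin{itemize}
\item Some seed has $|t_{n+1}(z)|>\ell_n-2D_{n+1}$, so that its cable may end inside $R_n$. The probability is at most $C\pi_nD_nD_{n+1}=CL_n^{-\theta+\theta^2/2}$.
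\item Two seeds have transverse coordinates within $5w_n$ of each other. The probability is at most $C\pi_n^2\ell_n^2D_nw_n\le CL_n^{3\theta/2-1}$.
\item Some seed has $|t_n(z)|\le3D_{n-1}$. The probability is at most $C\pi_n\ell_nD_{n-1}=CL_{n-1}^{-\theta/2}$.
\item The set $Y_n$ misses $(0,D_n]$ or $[-D_n,0)$. By independence, the probability is at most $2\exp(-c\pi_n\ell_nD_n)=2\exp(-cL_n^{\theta/2})$.
\end{itemize}
All four bounds are summable in $n$.

For (b), fix $x$. The number of $z$ with $\varphi_{n_z}(x-z)\ne0$ is a sum of independent indicators. Its mean is at most $C\sum_mw_m/L_m$, which is at most $1$ for large $L_0$. So this number is at least $k$ with probability at most $1/k!$. For large $n$, it exceeds $\log L_n$ with probability at most $L_n^{-4}$, while $|R_n|\le L_n^3$. Each cable of level $m<n$ contributes at most $w_{n-1}$ in absolute value. The Borel--Cantelli lemma completes the proof.
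\end{proof}

From now until the end of Section \ref{sec:cut}, fix labels for which Lemma \ref{lem:geom} holds. The rest of the proof of Lemma \ref{lem:main} is deterministic, and $n$ is always sufficiently large.

Let $m\ge n+2$ and $x\in R_n\subset R_m$. Then $|t_m(x)|\le2D_{m-1}$. Since $2w_m<D_{m-1}$, statement (a) gives $\rho_m(x)=0$. Also $w_{n-1}\log L_n=o(w_n)$. Therefore
\begin{equation}\label{eq:twolevels}
\rho=\rho_n+\rho_{n+1}+o(w_n)\qquad\text{uniformly on }R_n .
\end{equation}
The summands in (a) have disjoint supports. Hence $\rho_n$ and $\rho_{n+1}$ are $1$-Lipschitz on $R_n$, and they are bounded there by $w_n$ and $w_{n+1}$ respectively.

In particular $|\rho|\le3w_{n+1}$ on $R_n$, whereas $|x|>2D_{n-1}>w_{n+1}$ outside $R_{n-1}$. Thus $|\rho(x)|\le C(1+|x|)$. By \eqref{eq:sa}, the matrix $h[\rho]+V$ is self-adjoint for every $V$ of slow growth.

On each side of the origin, take the nearest cable of level $n$ and the ribbon of it that faces the origin. The center lines of these two ribbons have transverse coordinates
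\[
b_n^+=\min\big(Y_n\cap(0,\infty)\big)-w_n,\qquad b_n^-=\max\big(Y_n\cap(-\infty,0)\big)+w_n .
\]
They satisfy
\begin{equation}\label{eq:b}
2D_{n-1}<\pm b_n^\pm\le D_n .
\end{equation}
Define the lattice segments
\[
\Gamma_n^\pm=\{x:\ t_n(x)=b_n^\pm,\ \ 0\le\pm t_{n+1}(x)\le\pm b_{n+1}^\pm\}.
\]

We treat the two parts of Lemma \ref{lem:main} together, with the following conventions.
\begin{itemize}
\item In case (i), let $H=h[\rho]+V$ and $\alpha_n=w_n$.
\item In case (ii), let $H=\mathcal U(h_0+\sgn(\rho)\sigma_3+V)\,\mathcal U$ and $\alpha_n=1$. Here $\mathcal U$ is the diagonal unitary equal to $(-1)^{x_1+x_2}$ where $\rho(x)<0$ and equal to $1$ elsewhere.
\end{itemize}

\begin{lemma}[Corridors]\label{lem:corr}
Put $r_n=w_n/100$. For all large $n$ and every $x\in\Gamma_n^\pm$ there is a real number $a(x)$ such that
\begin{equation}\label{eq:corr}
\alpha_n\le\pm a(x)\le2w_{n+1},\qquad \|H-a(x)h\|_{Q(x,r_n)}\le|a(x)|/8 .
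\end{equation}
Moreover, $a(x)=\pm\alpha_n$ if $|t_{n+1}(x)|\le D_n$.
\end{lemma}

\begin{proof}
Let $x\in\Gamma_n^+$ and $Q=Q(x,r_n)\subset R_n$. We have $\rho_n(x)=w_n$. The only cable of level $n+1$ that can contribute at $x$ is the nearest one on the positive side. Its contribution is $\tau_{n+1}$ evaluated at a negative argument, so $\rho_{n+1}(x)\ge0$. This contribution vanishes if $t_{n+1}(x)\le D_n$, because $Y_{n+1}$ avoids $[-3D_n,3D_n]$. For $x\in\Gamma_n^-$ all signs are reversed.

Put $a_0=\rho_n(x)+\rho_{n+1}(x)$. Then $w_n\le\pm a_0\le2w_{n+1}$. By \eqref{eq:twolevels} and the Lipschitz bounds,
\begin{equation}\label{eq:osc}
\sup_Q|\rho-a_0|\le2r_n+o(w_n)\le w_n/40 .
\end{equation}

In case (i), take $a(x)=a_0$. The diameter of $R_n$ is at most $L_n^2$, so slow growth gives $\|V\|_{R_n}=o(w_n)$. By \eqref{eq:h},
\[
\|H-a_0h\|_Q\le3w_n/40+o(w_n)\le w_n/8 .
\]
In case (ii), take $a(x)=\pm1$. By \eqref{eq:osc}, $\sgn\rho=\pm1$ on all of $Q$. Conjugation by $(-1)^{x_1+x_2}$ changes the sign of $h_0$, and so turns $h_0-\sigma_3$ into $-h$. Thus $\|H\mp h\|_Q\le\|V\|\le1/8$.
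\end{proof}

\section{Definition and properties of the current}\label{sec:current}

In this section $H$ is any self-adjoint band matrix, and $F=\one_{I_0}(H)$.

\subsection{Decay inside a corridor}

\begin{lemma}\label{lem:decay}
Let $\gamma=\log(21/20)$. If $a$ is real, $|a|\ge1$ and $\|H-ah\|_{Q(x,r)}\le|a|/4$, then
\[
\|\one_xF\|\le3e^{-\gamma r}.
\]
\end{lemma}

\begin{proof}
The bound is trivial for $r\le1$. Otherwise let $\xi(y)=\exp\big(\gamma(r-1-|y-x|)_+\big)-1$. The support of $\xi$ and all its neighbours lie in $Q(x,r)$. By \eqref{eq:h},
\[
\|Hv\|\ge\tfrac34|a|\,\|v\|\qquad\text{if }\supp v\subset\supp\xi .
\]
For neighbours $y,y'$ with $\xi(y)\ne\xi(y')$ we have $\|H_{yy'}\|\le\frac54|a|$ and $|\xi(y)-\xi(y')|\le\frac1{20}(1+\xi(y'))$. Each site has four neighbours, so
\[
\|[H,\xi]u\|\le\tfrac14|a|\,\|(1+\xi)u\| .
\]
Let $M=\|\xi F\|$, and let $u$ be a unit vector in the range of $F$. Then $Hu$ is in the range of $F$ and has norm at most $1/4\le|a|/4$. From $H\xi u=\xi Hu+[H,\xi]u$ we obtain
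\[
\tfrac34\|\xi u\|\le\tfrac14M+\tfrac14(1+M).
\]
Taking the supremum over $u$ gives $M\le1$. Hence $(1+\xi(x))\|\one_xF\|\le2$, and $2e^\gamma\le3$.
\end{proof}

\subsection{Quantization}

Let $\Omega\subset\Z^2$ and $P=\one_\Omega$. Let $\partial\Omega$ be the set of all endpoints of the edges between $\Omega$ and its complement. The current through this cut is the matrix $J=\ii[H,P]$, that is,
\[
J_{xy}=\ii H_{xy}\big(\one_\Omega(y)-\one_\Omega(x)\big).
\]
Assume that
\begin{equation}\label{eq:summable}
\sum_{x\in\partial\Omega}d_H(x)\,\|\one_xF\|<\infty .
\end{equation}
Then $T=\sum_{x\in\partial\Omega}F\one_xJ$ converges in trace norm. For a bounded Borel function $g$ vanishing outside $I_0$, define
\begin{equation}\label{eq:cJ}
\cJ(g)=\Tr\big(g(H)T\big)=\sum_{x\in\partial\Omega}\sum_y\Tr\big(g(H)_{yx}J_{xy}\big).
\end{equation}
This is a finite complex measure on $I_0$. The term with index $x$ is bounded in absolute value by $W\|g\|_\infty d_H(x)\|\one_xF\|$.

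\begin{lemma}[Quantization]\label{lem:quant}
Under \eqref{eq:summable}, there is an integer $\nu=\nu(H,\Omega)$ such that $\cJ$ is $\nu/2\pi$ times Lebesgue measure on $I_0$. If $\nu\ne0$, then $H$ is extended on $I_0$.
\end{lemma}

\begin{proof}
Let $X=FP$. For finitely supported $v$ we have $\ii(HX-XH)v=Tv$. The operator $HX$ is bounded and such $v$ form a core, so the identity holds on the domain of $H$. Differentiating $e^{\ii sH}Xe^{-\ii sH}$ on this domain and integrating gives
\[
e^{\ii tH}X-Xe^{\ii tH}=\int_0^te^{\ii sH}Te^{\ii(t-s)H}\,ds .
\]
Let $\phi\in C_c^\infty(I_0)$, and write $\phi(E)=\int\hat\phi(t)e^{\ii tE}dt$. Then
\[
F[\phi(H),P]=\int\hat\phi(t)\int_0^te^{\ii sH}Te^{\ii(t-s)H}\,ds\,dt ,
\]
and the integral converges in trace norm. Applying this to $\bar\phi$ and taking adjoints shows that $[\phi(H),P]F$ is trace class as well. Moreover,
\[
(1-F)[\phi(H),P]=(1-F)[\phi(H),P]F .
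\]
So $[\phi(H),P]$ is trace class, and the last displayed operator has zero trace against every bounded function of $H$. By cyclicity of the trace, for bounded Borel $u$,
\begin{equation}\label{eq:trace}
\Tr\big(u(H)[\phi(H),P]\big)=\int t\,\hat\phi(t)\Tr\big(u(H)e^{\ii tH}T\big)\,dt=-\ii\,\cJ(u\phi').
\end{equation}

Take a real $g\in C_c^\infty(I_0)$ with $\int g=1$. Put $f(E)=\int_{-\infty}^Eg$ and $U=e^{2\pi\ii f(H)}$. The function $\phi=e^{2\pi\ii f}-1$ belongs to $C_c^\infty(I_0)$. With $u=e^{-2\pi\ii f}$, equation \eqref{eq:trace} gives
\[
\Tr(P-U^*PU)=\Tr\big(U^*[U,P]\big)=2\pi\cJ(g).
\]
By (F2) this is an integer. The set of such $g$ is convex and $\cJ$ is linear, so the integer does not depend on $g$. Call it $\nu$. By linearity $\cJ(g)=\frac\nu{2\pi}\int g$ for all $g\in C_c^\infty(I_0)$, which identifies the measure.

Suppose that $\nu\ne0$, and let $K\subset I_0$ have positive Lebesgue measure. Let $K_0$ be a Lebesgue null Borel set carrying the singular spectrum of $H$. Then $\cJ(\one_{K\setminus K_0})\ne0$. Hence $\one_K(H)P_{\rm ac}(H)=\one_{K\setminus K_0}(H)\ne0$.
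\end{proof}

If $H$ is real, then $g(H)$ is symmetric and $J$ is antisymmetric, so $\nu=0$. This is the point at which complex entries are necessary.

\subsection{The straight interface}

Let $\one_+$ and $\one_-$ be the projections onto $\{x_2\ge1\}$ and $\{x_2\le0\}$. Define
\[
H^\natural=\one_+h\one_+-\one_-h\one_-,\qquad\Omega^\natural=\{x_1\le0\}.
\]
Lemma \ref{lem:decay} applies at $x$ with $a=\pm1$ and $r=|x_2|-1$. So \eqref{eq:summable} holds.

\begin{lemma}\label{lem:straight}
We have $\nu(H^\natural,\Omega^\natural)=-2$.
\end{lemma}

\begin{proof}
Take the Fourier transform in $x_1$, with fibers $H^\natural(k)$. The last $W-2$ orbitals have spectrum $\{\pm1\}$ and play no role. Let $S$ be the shift $\psi\mapsto\psi(\cdot+1)$ compressed to one of the two half-lines, and let $M=1-\cos k$. On that half-line the fiber of the compression of $h$ is
\[
\sigma_1\sin k+\mathcal D,\qquad \mathcal D=\sigma_2\frac{S-S^*}{2\ii}+\sigma_3\Big(M-\frac{S+S^*}2\Big).
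\]
Since $\mathcal D$ anticommutes with $\sigma_1$, the square of the fiber is $\sin^2k+\mathcal D^2$. For the eigenvectors $v_\pm=(1,\pm1)/\sqrt2$ of $\sigma_1$,
\[
\mathcal D(\psi\otimes v_+)=(M-S)\psi\otimes v_-,\qquad\mathcal D(\psi\otimes v_-)=(M-S^*)\psi\otimes v_+ .
\]

On the upper half-line $S^*$ is an isometry, so $\|(M-S^*)\psi\|\ge|\cos k|\,\|\psi\|$. Hence $\mathcal D^2\ge\cos^2k$ on the orthogonal complement of $\ker\mathcal D$, and the fiber has no spectrum in $(-1,1)$ on this complement. For $|k|<\pi/2$ the kernel is spanned by $(M^{x_2-1})_{x_2\ge1}\otimes v_+$, and for $\pi/2<|k|\le\pi$ it is trivial. So the only spectrum in $(-1,1)$ is the simple eigenvalue $\sin k$, for $|k|<\pi/2$.

On the lower half-line the roles of $S$ and $S^*$ are exchanged. The kernel vector is then proportional to $v_-$, and the eigenvalue is $-\sin k$. The minus sign in $H^\natural$ turns it into $\sin k$ again.

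Across the cut we have $\one_{\Omega^\natural}(y)-\one_{\Omega^\natural}(x)=x_1-y_1$. The matrix $\ii(x_1-y_1)H^\natural_{xy}$ has fibers $-\partial_kH^\natural(k)$. Translation invariance in $x_1$ and first order perturbation theory now give
\[
\cJ(g)=-\int_{-\pi}^\pi\Tr\big(g(H^\natural(k))\,\partial_kH^\natural(k)\big)\frac{dk}{2\pi}
=-2\int_{-\pi/2}^{\pi/2}g(\sin k)\cos k\,\frac{dk}{2\pi}=-\frac2{2\pi}\int g .\qedhere
\]
\end{proof}

\section{Analysis of the staircase cut}\label{sec:cut}

We prove Lemma \ref{lem:main}. Let $H$ and $\alpha_n$ be as in Lemma \ref{lem:corr}. Let $m$ be a large even integer, so that the cables of level $m$ are horizontal.

\subsection{The bridge and the cut}

Define the bridge $\cN=\{x:|x_1|\le r_m,\ b_m^-\le x_2\le b_m^+\}$ and the band matrix
\[
H_m=\alpha_m^{-1}\big(H-\one_\cN H\one_\cN\big)+\one_\cN H^\natural\one_\cN .
\]
It differs from $\alpha_m^{-1}H$ by an operator of finite rank. Put $F_m=\one_{I_0}(H_m)$.

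Define a step function $\beta:\Z\to\Z$ by
\[
\beta(x_2)=\begin{cases}
0,& b_m^-\le x_2\le b_m^+,\\
b_{n+1}^+,& b_n^+<x_2\le b_{n+2}^+,\quad n\ge m\text{ even},\\
b_{n+1}^-,& b_{n+2}^-\le x_2<b_n^-,\quad n\ge m\text{ even}.
\end{cases}
\]
It is well defined and nondecreasing by \eqref{eq:b}. Let $\Omega_m=\{x:x_1\le\beta(x_2)\}$. The boundary of $\Omega_m$ is a staircase. Its central step is $\Gamma^0=\{0\}\times[b_m^-,b_m^+]$. Its horizontal steps run along the $\Gamma_n^\pm$ with $n\ge m$ even, and its other vertical steps run along those with $n$ odd. Thus every point of $\partial\Omega_m$ is within distance one of
\[
\Gamma^0\cup\bigcup_{n\ge m}\big(\Gamma_n^+\cup\Gamma_n^-\big).
\]

\begin{lemma}[Uniform tail bound]\label{lem:tail}
There are a constant $C$ and numbers $\epsilon_m\to0$ such that, for all $R\ge0$,
\begin{equation}\label{eq:tail}
\sum_{y\in\partial\Omega_m,\ |y|\ge R}d_{H_m}(y)\,\|\one_yF_m\|\le Ce^{-\gamma R}+\epsilon_m .
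\end{equation}
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:decay} for $H_m$ along the staircase.

\emph{Case 1: $x\in\Gamma_n^\pm$ with $n\ge m$.} Let $Q=Q(x,r_n)$ and $a=a(x)/\alpha_m$, so that $1\le|a|\le2w_{n+1}$. If $Q$ does not meet $\cN$, then \eqref{eq:corr} gives $\|H_m-ah\|_Q\le|a|/8$.

Suppose that $Q$ meets $\cN$. Since $\cN\subset Q(0,D_m)$, the bounds \eqref{eq:b} force $n=m$. Then $|x_1|\le2r_m\le D_m$, so $a=\pm1$. The box $Q$ lies in the half-plane where $H^\natural$ agrees with $\pm h$. With $X=\alpha_m^{-1}H\mp h$, we therefore have
\[
\|H_m\mp h\|_Q=\|X-\one_\cN X\one_\cN\|_Q\le2\|X\|_Q\le1/4 .
\]
In both situations the hypothesis holds with radius $r_n$.

\emph{Case 2: $x=(0,x_2)\in\Gamma^0$ with $x_2\ne0$.} Let $\pm$ be the sign of $x_2$, and let $r=\min(|x_2|-1,r_m/2)$. If $Q(x,r)\subset\cN$, then $H_m=\pm h$ on this box. Otherwise $Q(x,r)\subset Q((0,b_m^\pm),r_m)$, and the estimate of Case 1 applies. So the hypothesis holds with $a=\pm1$ and radius $r$.

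If the hypothesis holds at $x$ with radius $r$, then it holds with radius $r-1$ at every $y$ with $|y-x|\le1$. If also $r\ge2$, it gives $d_{H_m}(y)\le C|a|$.

The points $y$ within distance one of $\{0\}\times[-r_m/2,r_m/2]$ lie in the interior of $\cN$. They satisfy $d_{H_m}(y)\le5$ and $\|\one_yF_m\|\le Ce^{-\gamma|y|}$, so they contribute at most $Ce^{-\gamma R}$ to \eqref{eq:tail}. Since $|\Gamma^0|\le3D_m$ and $|\Gamma_n^\pm|\le2D_{n+1}$, all other points contribute at most
\[
\epsilon_m:=C\sum_{n\ge m}D_{n+1}w_{n+1}e^{-\gamma r_n/2}.
\]
We have $r_n\ge L_n^\theta/100$ and $D_{n+1}w_{n+1}\le L_n^2$. Hence $\epsilon_m\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}

By Lemma \ref{lem:tail}, the pair $(H_m,\Omega_m)$ satisfies \eqref{eq:summable}. Let $\cJ_m$ be its current, and let $\cJ^\natural$ be the current of $(H^\natural,\Omega^\natural)$. Fix a real $g\in C_c^\infty(I_0)$ with $\int g=1$.

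On $Q(0,r_m)$, the matrix $H_m$ coincides with $H^\natural$, and $\Omega_m$ coincides with $\Omega^\natural$. Since $r_m\to\infty$, (F3) shows that $g(H_m)\to g(H^\natural)$ strongly. For fixed $R$, the part of the sum \eqref{eq:cJ} for $\cJ_m(g)$ with $|x|<R$ therefore converges to the same part of $\cJ^\natural(g)$. By \eqref{eq:tail}, the remaining part is at most $W\|g\|_\infty(Ce^{-\gamma R}+\epsilon_m)$. Let $m\to\infty$ and then $R\to\infty$. By Lemma \ref{lem:straight},
\[
\nu(H_m,\Omega_m)=2\pi\cJ_m(g)\longrightarrow2\pi\cJ^\natural(g)=-2 .
\]

By Lemma \ref{lem:quant}, $H_m$ is extended on $I_0$ for all large even $m$. By (F1), so is $\alpha_m^{-1}H$. Thus $H$ is extended on $(-\alpha_m/4,\alpha_m/4)$. In case (i) we have $\alpha_m=w_m\to\infty$, so $H$ is extended on $\R$. In case (ii) we obtain the interval $I_0$, and conjugation by $\mathcal U$ does not affect the conclusion. The only probabilistic input was Lemma \ref{lem:geom}, which does not involve $V$. \qed

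\section{Boundary values of \texorpdfstring{$G$}{G}-entries}

\begin{proof}[Proof of Lemma \ref{lem:pure}]
In this proof $G_{ij}$ denotes the boundary value at $E+\ii0$, unless another argument is shown. Call an index $i$ \emph{open at $E$} if $G_{ii}$ exists, is finite, and has positive imaginary part. Since $H$ is extended on $I$, (F4) shows that, almost surely, some index is open at almost every $E\in I$.

\medskip\noindent\emph{Step 1: all indices are open.} Fix $i\ne j$. Fix all entries except $H_{jj}$, and suppose that $H_{ij}\ne0$. As $\zeta\to\ii\infty$ we have $\zeta^2G_{ij}(\zeta)\to-H_{ij}$, so $G_{ij}(\zeta)$ is not identically zero. Choose a reference value of $H_{jj}$. By (F4), for almost every $E$ the four boundary values with indices in $\{i,j\}$ are finite and $G_{ij}\ne0$. Fix such an $E$.

Adding $v\in\R$ to $H_{jj}$ gives
\begin{equation}\label{eq:krein}
G^v_{jj}=\frac{G_{jj}}{1+vG_{jj}},\qquad G^v_{ij}=\frac{G_{ij}}{1+vG_{jj}},\qquad G^v_{ii}=G_{ii}-\frac{v\,G_{ij}G_{ji}}{1+vG_{jj}},
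\end{equation}
and the formula for $G^v_{ji}$ is analogous. So $j$ is open for all $v$ or for none. Suppose that it is open for all $v$. Then all the boundary values in \eqref{eq:krein} are finite, and $G^v_{ij}\ne0$.

Suppose also that $\im G^{v_0}_{ii}=0$ for some $v_0$. Changing the reference value, we may take $v_0=0$. The $2\times2$ matrix $(G-G^*)/2\ii$ is positive semidefinite and has a zero diagonal entry, so $G_{ji}=\overline{G_{ij}}$. Then \eqref{eq:krein} gives
\[
\im G^v_{ii}=\frac{v^2|G_{ij}|^2\im G_{jj}}{|1+vG_{jj}|^2}>0\qquad(v\ne0).
\]
Hence, for almost every $E$, there is at most one value of $H_{jj}$ for which $j$ is open and $i$ is not. The conditional law of $H_{jj}$ has no atoms. By Fubini's theorem, almost surely on $\{H_{ij}\ne0\}$, the set of energies at which $j$ is open and $i$ is not is Lebesgue null.

There are countably many pairs, and the graph of nonzero entries is connected. So almost surely every index is open at almost every $E\in I$.

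\medskip\noindent\emph{Step 2: no singular part.} Fix $i$ and all entries except $H_{ii}$. Let $K$ be the set of $E\in I$ at which $i$ is not open. By the first formula in \eqref{eq:krein}, with $i$ in place of $j$, the set $K$ does not depend on $H_{ii}$. By Step 1 it is almost surely Lebesgue null.

By (F4), $K$ carries the singular part of $\mu_i$ in $I$, for every value of $H_{ii}$. By (F5), $\mu_i(K)=0$ for Lebesgue almost every value of $H_{ii}$. The conditional law of $H_{ii}$ is absolutely continuous, so $\mu_i$ is almost surely absolutely continuous on $I$. This holds for every basis vector, which proves the lemma.
\end{proof}

\section{Auxiliary proofs}

\subsection{Proof of Theorem \ref{thm:loc}}

Fix $E\in\R$ and a finite box $\Lambda$. For $\Lambda'\subset\Lambda$, let $G^{\Lambda'}$ be the inverse of the restriction of $H-E$ to $\Lambda'$. It exists almost surely, because the determinant is a nonzero polynomial in the diagonal entries.

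We use the standard a priori bound of \cite{AM,ASFH}. If $v_1,v_2$ are independent with densities bounded by $1/\lambda_0$, and $M$ is a Hermitian $2\times2$ matrix, then each entry of $(M+\operatorname{diag}(v_1,v_2))^{-1}$ has moment of order $1/2$ at most $C\lambda_0^{-1/2}$, uniformly in $M$. By the Schur complement formula, this gives
\begin{equation}\label{eq:apriori}
\E_{x,u}\|G^{\Lambda'}_{xu}\|^{1/2}\le c:=C_W\lambda_0^{-1/2},\qquad x,u\in\Lambda'.
\end{equation}
Here $\E_{x,u}$ averages only over the diagonal entries of $V$ at the sites $x$ and $u$. Choose $\lambda_0$ so that $b+4c<1$.

Condition on the impurities, and write $\E_V$ for the remaining expectation. Let $S_z=z+\supp B^{(z)}$. Join two sites of $\Lambda$ if they lie in a common $S_z$, and call the connected components \emph{clusters}. An untouched site is a cluster by itself. If $u,u'$ lie in different clusters, then $H_{uu'}=V_{uu'}$.

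Let $\Lambda'$ be a union of clusters, and let $\mathcal C\subset\Lambda'$ be the cluster of $x$. For $y\in\Lambda'\setminus\mathcal C$,
\[
G^{\Lambda'}_{xy}=-\sum_{u\in\mathcal C}\ \sum_{u'\in\Lambda'\setminus\mathcal C,\ u'\sim u}G^{\Lambda'}_{xu}\,V_{uu'}\,G^{\Lambda'\setminus\mathcal C}_{u'y},
\]
where $\sim$ denotes nearest neighbours. The last two factors are independent of each other and of the diagonal entries in $\mathcal C$. Put $\chi(\Lambda',x)=\sum_{y\in\Lambda'}\E_V\|G^{\Lambda'}_{xy}\|^{1/2}$. Then \eqref{eq:apriori} gives
\[
\chi(\Lambda',x)\le c\sum_{u\in\mathcal C}\Big(1+\sum_{u'\in\Lambda'\setminus\mathcal C,\ u'\sim u}\chi(\Lambda'\setminus\mathcal C,u')\Big).
\]
By iteration, $\chi(\Lambda,x)\le\sum_{k\ge0}c^{k+1}N_k$. Here $N_k$ counts the sequences $x=x_0,u_0,x_1,u_1,\dots,x_k,u_k$ in which $x_l$ and $u_l$ lie in the same cluster, $x_{l+1}\sim u_l$, and the $k+1$ clusters are distinct.

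A \emph{jump with label $z$} is a move between two points of $S_z$. Join each $x_l$ to $u_l$ by a shortest chain of jumps in $\Lambda$. The labels within a shortest chain are distinct. The labels in different chains are distinct too, because each $S_z$ meets at most one cluster. Thus $N_k$ is at most the number of walks from $x$ that consist of $k$ lattice steps and any number of jumps with distinct labels.

Impurities with distinct labels are independent, and for every site $u$,
\[
\sum_z\sum_{u'}\PP(u,u'\in S_z)=\E|\supp B|^2\le b .
\]
We take the expectation over the impurities and sum over the moves of the walk, starting from the last. Each move contributes at most $4c$ if it is a lattice step and at most $b$ if it is a jump. Therefore, uniformly in $\Lambda$ and $E$,
\begin{equation}\label{eq:chi}
\sum_{y\in\Lambda}\E\|G^\Lambda_{xy}\|^{1/2}\le c\sum_{l\ge0}(b+4c)^l<\infty .
\end{equation}

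Let $i$ be an index at the site $x$, and let $\Lambda\uparrow\Z^2$. By (F3), the finite volume spectral measures of $\delta_i$ converge weakly to $\mu_i$. By lower semicontinuity,
\[
\Big(\int\frac{d\mu_i(E')}{(E'-E)^2}\Big)^{1/4}\le\liminf_\Lambda\|G^\Lambda\delta_i\|^{1/2}\le\liminf_\Lambda\sum_y\|G^\Lambda_{xy}\|^{1/2}.
\]
By \eqref{eq:chi} and Fatou's lemma, the left side is almost surely finite for each fixed $E$. By Fubini's theorem, it is almost surely finite for almost every $E$. Condition on everything except $V_{ii}$, which has a density, and apply (F5). We find that $\mu_i$ is almost surely pure point. This holds for every $i$, which proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor}}\label{sec:cor}

Part (i) is the argument of Guarneri and Last \cite{La}. Since $\mu_i$ is absolutely continuous, there is a Borel set $K$ such that $u=\one_K(H)\delta_i$ has spectral density bounded by some $M<\infty$ and $\|u-\delta_i\|\le1/4$. By Plancherel's theorem, for every $j$,
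\[
\int_\R|\langle\delta_j,e^{-\ii tH}u\rangle|^2\,dt\le2\pi M .
\]
So the average over $[0,T]$ of $\|\one_{Q(0,R)}e^{-\ii tH}u\|^2$ is at most $2\pi MW(2R+1)^2/T$. This is at most $1/16$ if $R=c'\sqrt T$, with $c'$ small and $T$ large. The same average for $\delta_i$ is then at most $1/4$. At least three quarters of the time-averaged mass lies outside $Q(0,R)$, which proves (i).

For (ii), let $\mu_i^\Lambda$ be the spectral measure of $\delta_i$ for the restriction of $H$ to $\Lambda$. For every $\eta>0$,
\[
\sum_k|\psi_k(i)|^4\le\mathcal I_\eta(\mu_i^\Lambda),\qquad\mathcal I_\eta(\mu):=\iint\frac{\eta^2\,d\mu(E)\,d\mu(E')}{\eta^2+(E-E')^2}\le1 .
\]
By (F3), $\E\,\mathcal I_\eta(\mu_i^\Lambda)\to\E\,\mathcal I_\eta(\mu_i)$ as the distance from $i$ to the complement of $\Lambda$ tends to infinity. Average over the indices in a large square and use stationarity. The upper limit of the quantity in (ii) is then at most $\max_i\E\,\mathcal I_\eta(\mu_i)$, where $i$ ranges over the $W$ indices at the origin. This tends to zero as $\eta\to0$, because $\mu_i$ almost surely has no atoms. \qed

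\end{document}
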